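\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\W}{\mathbb{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\hO}{\hat{\Omega}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{A presentation of the big de~Rham-Witt complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

Hesselholt~\cite[Theorem~B]{H} constructed the big de~Rham-Witt complex of a commutative ring as a quotient of a variant of the de~Rham complex of its ring of Witt vectors. The kernel is defined by recursion: to write down the relations at one level, one must know all relations, in all degrees, at the lower levels. In this paper, we determine the kernel for every ring. As a differential graded ideal, it is generated by a single explicit family of one-forms indexed by prime powers, and no prime power can be left out. We use this presentation to find the optimal bound on the exponent of the kernel, to extend the \'{e}tale base change theorem of~\cite{H}, and to characterize the kernel by means of faithfully flat extensions.

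To state the results, let $A$ be a ring, always commutative and unital, and let $S\subset\N$ be a finite truncation set, that is, a finite subset stable under division. We write $\eps=d\log[-1]$. The complex $\hO^{\cdot}_{\W_S(A)}$ of~\cite{H}, which we recall in Section~\ref{review}, is an anticommutative graded ring with a derivation. It agrees with the de~Rham complex $\Omega^{\cdot}_{\W_S(A)}$ in degrees $0$ and $1$, and it does so in all degrees if $\eps=0$, as happens when $2\notin S$ or when $2$ is zero or invertible in $A$. We are concerned with the kernel $N_S^{\cdot}(A)$ of the canonical surjection
$$\eta_S\colon\hO^{\cdot}_{\W_S(A)}\longrightarrow\W_S\Omega_A^{\cdot}.$$
For $n\in S$, $x\in\W_{S/n}(A)$, and $a\in A$, we define the one-form
$$\rho_n(x,a)=V_n(x)\,d[a]-V_n(x[a]^{n-1})\,dV_n([a])-(n-1)\,\eps\,V_n(x[a]^n).$$
By a prime power we mean an integer $p^r$ with $p$ prime and $r\geqslant1$.

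\begin{bigthm}\label{presentation}
For every ring $A$ and every finite truncation set $S$, the graded ideal $N_S^{\cdot}(A)$ is generated by the elements $\rho_n(x,a)$ and $d\rho_n(x,a)$, where $n\in S$ is a prime power, $x\in\W_{S/n}(A)$, and $a\in A$.
\end{bigthm}

The kernel of the map from the intermediate quotient $\check{\Omega}^{\cdot}_{\W_S(A)}$, which appears in~\cite[Theorem~B]{H}, is therefore generated by the images of the same elements. For $A=\Z$, generators of the kernel were found in~\cite[Section~6]{H}.

The relation $\rho_p=0$ goes back to Illusie~\cite[I.1]{I}, where it is one of the axioms imposed on the Verschiebung in characteristic $p$, and the need for correction terms involving $\eps$ was found by Costeanu~\cite{C}. In Illusie's construction, and in those of Langer-Zink~\cite{LZ} and R\"{u}lling~\cite{R}, this relation is accompanied by recursively defined relations, whose purpose is to make the Verschiebung well-defined on forms. Theorem~\ref{presentation} removes the recursion. For example, if $A$ is an $\Fp$-algebra, or a $\Z_{(p)}$-algebra with $p$ odd, then the $p$-typical complex $W_m\Omega_A^{\cdot}$ of~\cite{I,HM} is the largest differential graded quotient of $\Omega^{\cdot}_{W_m(A)}$ in which
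$$V^r(x)\,d[a]=V^r(x[a]^{p^r-1})\,dV^r([a])\qquad(0<r<m).$$
As far as we know, this is new even for $\Fp$-algebras. A different construction without recursion is due to Cuntz-Deninger~\cite{CD}. It starts from a presentation of $A$ as a quotient of a polynomial ring, and it produces the relative complex, which is a proper quotient of the complex considered here already for $A=\Z$.

Our second result bounds the kernel uniformly in the ring and in the degree, and it shows that the presentation cannot be shortened by omitting a prime power. Let $e(S)$ be the product, over the primes $p\in S$, of the integers $p^{r+1}$, where $p^r$ is the largest power of $p$ in $S$.

\begin{bigthm}\label{optimal}
Let $S$ be a finite truncation set.
\begin{enumerate}
\item[(i)] For every ring $A$, the ideal $N_S^{\cdot}(A)$ is annihilated by $e(S)$.
\item[(ii)] The exponent of the abelian group $N_S^1(\Z[s,t])$ is equal to $e(S)$.
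\item[(iii)] Let $A=\Z[t]$ and let $n\in S$ be a prime power. If the elements $d\rho_n(x,a)$ are removed from the generators in Theorem~\ref{presentation}, then the remaining elements do not generate $N_S^{\cdot}(A)$.
\end{enumerate}
\end{bigthm}

We next ask for which ring homomorphisms $A\to B$ the relations over $B$ are generated by those over $A$.

\begin{bigthm}\label{basechange}
Let $f\colon A\to B$ be a ring homomorphism and let $S$ be a finite truncation set. If the $A$-module $B/pB$ is generated by $p$th powers, for every prime $p\in S$, then the canonical map
$$\hO^{\cdot}_{\W_S(B)}\otimes_{\hO^{\cdot}_{\W_S(A)}}\W_S\Omega_A^{\cdot}\longrightarrow\W_S\Omega_B^{\cdot}$$
is an isomorphism. If $f$ is of finite type, then the converse also holds.
\end{bigthm}

For \'{e}tale maps, this recovers~\cite[Theorem~C]{H}; see Remark~\ref{etale}. The case of a surjective map is also known; compare~\cite[Section~9]{MRS}.

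Finally, we describe the kernel without reference to any list of relations. Following Davis-Kedlaya~\cite{DK}, we call $A$ Witt-perfect at $p$ if the Frobenius $F\colon W_{m+1}(A)\to W_m(A)$ of $p$-typical Witt vectors is surjective for all $m\geqslant1$. This holds if $p$ is invertible in $A$, and it holds for perfectoid rings and their quotients~\cite[Lemma~3.9]{BMS}.

\begin{bigthm}\label{flat}
Let $A$ be a ring and let $S$ be a finite truncation set.
\begin{enumerate}
\item[(i)] If $A$ is Witt-perfect at every prime $p\in S$, then $\eta_S$ is an isomorphism.
\item[(ii)] Every element of $N_S^{\cdot}(A)$ maps to zero in $\hO^{\cdot}_{\W_S(B)}$ for some $A$-algebra $B$ that is finite free of positive rank.
\item[(iii)] Suppose that $A$ is a noetherian normal domain of characteristic zero and that $\Omega_A^1$ is a torsion free $A$-module. Then an element of $\Omega^1_{\W_S(A)}$ belongs to $N_S^1(A)$ if and only if it maps to zero in $\Omega^1_{\W_S(B)}$ for some faithfully flat $A$-algebra $B$.
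\end{enumerate}
\end{bigthm}

Part~(iii) applies to connected smooth $\Z$-algebras, and every $\rho_n(x,a)$ is the image of an element of the same kind over a finitely generated polynomial ring. Hence, $N_S^{\cdot}(-)$ is the smallest differential graded ideal, natural in the ring, that contains the one-forms over such polynomial rings which vanish locally for the flat topology. In this sense, the flat topology determines the de~Rham-Witt complex.

\section{Differentials of Witt vectors}\label{review}

We first collect the results of~\cite{H} that we use. We abbreviate $\W_S=\W_S(A)$, $\hO_S^{\cdot}=\hO^{\cdot}_{\W_S(A)}$, and $N_S^{\cdot}=N_S^{\cdot}(A)$, and we omit restriction maps from formulas. We recall that $S/n=\{m\mid mn\in S\}$, that $[-1]=V_2(1)-1$, and that there are natural maps $\Delta_p\colon\W(A)\to\W(A)$ with $F_p(y)=y^p+p\Delta_p(y)$. A truncation set is $p$-typical if it is contained in $P=\{1,p,p^2,\dots\}$.

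By~\cite[Theorem~2.15]{H}, there are $F_n$-linear operators $F_n$ on $\Omega^1_{\W(A)}$ with
$$dF_n=nF_nd,\qquad F_nd[a]=[a]^{n-1}d[a],\qquad F_pdy=y^{p-1}dy+d\Delta_p(y).$$
The graded ring $\hO_S^{\cdot}$ is the tensor algebra of the $\W_S$-module $\Omega^1_{\W_S}$ modulo the relations
\begin{equation}\label{square}
dy\cdot dy=\eps\cdot F_2dy\qquad(y\in\W(A)).
\end{equation}
By~\cite[Section~3]{H}, it is anticommutative, it has a graded derivation $d$ with $dd\omega=\eps\,d\omega$, and the operators $F_n$ induce maps of graded rings $\hO_S^{\cdot}\to\hO_{S/n}^{\cdot}$. Moreover, $2\eps=0$, $d\eps=0$, and $F_n\eps=\eps$. In the de~Rham-Witt complex, the Verschiebung is defined in all degrees, and
$$V_n(\omega)\omega'=V_n(\omega F_n\omega'),\quad F_nV_n=n,\quad F_ndV_n=d+(n-1)\eps,\quad V_nd=ndV_n.$$
The following statement summarizes the construction in the proof of~\cite[Theorem~B]{H}, together with~\cite[Remark~3.11 and Addendum~4.8]{H}.

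\begin{theorem}[Hesselholt]\label{recursion}
Let $S$ be a finite truncation set. The map $\eta_S$ is surjective and commutes with $d$, $F_n$, and restriction. We have $N_S^0=0$ and $N_{\{1\}}^{\cdot}=0$, and the ideal $N_S^{\cdot}$ is generated by the following elements.
\begin{enumerate}
\item[(a)] For every prime $p$ and $y\in\W(A)$, the element
$$\kappa_p(y)=p^{p-2}\big(V_p(y^{p-1})dV_p(y)-dV_p(y^p)\big)-(p-1)\eps y.$$
\item[(b)] The elements $\omega=\sum V_n(x_\alpha)\omega_\alpha$ and $d\omega$, where $n\geqslant2$, $q\geqslant 1$, $x_\alpha\in\W_{S/n}$, and $\omega_\alpha\in\hO_S^q$ are such that $\sum x_\alpha F_n(\omega_\alpha)\in N_{S/n}^q$.
\end{enumerate}
\end{theorem}

To study the elements~(b) of degree one, we introduce the $\W_{S/n}$-module
$$H_n=\W_{S/n}\otimes_{\W_S}\Omega^1_{\W_S},$$
where scalars are extended along $F_n$, and the two maps
$$\begin{aligned}
v_n&\colon H_n\to\Omega^1_{\W_S},&v_n(x\otimes\omega)&=V_n(x)\omega,\\
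\phi_n&\colon H_n\to\W_{S/n}\Omega_A^1,&\phi_n(x\otimes\omega)&=xF_n\eta_S(\omega).
\end{aligned}$$
They satisfy $\eta_Sv_n=V_n\phi_n$. Let $Z_n\subset H_n$ be the kernel of the linear map $\phi_n$. By Theorem~\ref{recursion}, the module $N_S^1$ is generated by the elements $\kappa_p(y)$ and the subgroups $v_n(Z_n)$ with $n\geqslant2$.

For $x,y,z\in\W_{S/n}$ and $a\in A$, we set
$$\begin{aligned}
\delta_n(y)&=1\otimes dV_n(y)+(n-1)y\otimes\eps,\\
\beta_n(x,y)&=v_n(x\delta_n(y))=V_n(x)dV_n(y)+(n-1)\eps V_n(xy),\\
\ell_n(y,z)&=\delta_n(yz)-y\delta_n(z)-z\delta_n(y),\\
u_n(a)&=1\otimes d[a]-[a]^{n-1}\delta_n([a]).
\end{aligned}$$
The map $\delta_n$ is additive and $\phi_n\delta_n(y)=dy$. It follows that $\eta_S\beta_n(x,y)=V_n(x\,dy)$ and that $\delta_n(1)$, $\ell_n(y,z)$, and $u_n(a)$ belong to $Z_n$. In particular,
$$\rho_n(x,a)=v_n(xu_n(a))\in N_S^1.$$
We also note that $\rho_1=0$ and that $y\rho_n(x,a)=\rho_n(F_n(y)x,a)$ for $y\in\W_S$.

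\begin{lemma}\label{identities}
Let $x,y,z\in\W_{S/n}$, let $w\in\W_S$, and let $a,b\in A$.
\begin{enumerate}
\item[(i)] We have $\beta_n(x,y)+\beta_n(y,x)=ndV_n(xy)$, and $v_n(x\ell_n(y,z))$ is symmetric in $x$, $y$, and $z$.
\item[(ii)] We have $[a]^nu_n(b)+[b]^nu_n(a)-u_n(ab)=[ab]^{n-1}\ell_n([a],[b])$.
\item[(iii)] We have $\delta_n(F_n(w)y)=F_n(w)\delta_n(y)+ny\otimes dw$, and consequently, $\ell_n(F_n(w)y,z)=F_n(w)\ell_n(y,z)$.
\item[(iv)] If $j=1+ni$ with $i\geqslant0$, then $\rho_n(x,a^j)=[a]^{j-1}\rho_n(x,a)$.
\item[(v)] The map $F_m\otimes\id\colon H_n\to H_{nm}$ satisfies $\phi_{nm}(F_m\otimes\id)=F_m\phi_n$, and for $x'\in\W_{S/nm}$ and $h\in H_n$,
$$v_n(V_m(x')h)=v_{nm}(x'\cdot(F_m\otimes\id)(h)).$$
\end{enumerate}
\end{lemma}

\begin{proof}
The first formula in~(i) is obtained by applying $d$ to $V_n(x)V_n(y)=nV_n(xy)$. It implies that
$$v_n(x\ell_n(y,z))=ndV_n(xyz)-\beta_n(yz,x)-\beta_n(xz,y)-\beta_n(xy,z),$$
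which is symmetric. Part~(ii) is the Leibniz rule for $d([a][b])$, and~(iii) is the Leibniz rule for $d(wV_n(y))$. By~(iii) with $w=[a]^i$ and $i\geqslant1$, we have
$$\delta_n([a]^j)=[a]^{j-1}\delta_n([a])+(j-1)[a]^{j-n}\otimes d[a].$$
Since $1\otimes d[a]^j=j[a]^{n(j-1)}\otimes d[a]$, this gives $u_n(a^j)=[a]^{n(j-1)}u_n(a)$, which proves~(iv). Finally, (v) follows from $F_mF_n=F_{nm}$ and the projection formula for Witt vectors.
\end{proof}

\section{Relations in degree one}\label{degreeone}

In this section, we prove Theorem~\ref{presentation} in degree one. The relation $\rho_n(x,a)=0$ only gives information after multiplication by a power of $a$, and the following observation allows us to remove this factor.

\begin{lemma}\label{shift}
Let $M$ be an $A$-module and let $h\colon A\to M$ be an additive map. If $h(a)$ is annihilated by a power of $a$, for every $a\in A$, then $h=0$.
\end{lemma}

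\begin{proof}
We have $h(1)=0$, so $h(a)=h(a+1)$ is annihilated by a power of $a$ and by a power of $a+1$. These two elements generate the unit ideal.
\end{proof}

We begin with the $p$-typical case. We prove slightly more than Theorem~\ref{presentation} asserts, since we will need the stronger statement twice.

\begin{prop}\label{ptypical}
Let $S$ be a finite $p$-typical truncation set and let $L\subset\Omega^1_{\W_S}$ be a submodule. Suppose that for every $n\in S$ and $a\in A$, there exists $c\geqslant0$ such that $[a]^c\rho_n(x,a)\in L$ for all $x\in\W_{S/n}$. Then $N_S^1\subset L$.
\end{prop}

\begin{proof}
We argue by induction on the cardinality of $S$, and we may assume that $p\in S$, since otherwise $N_S^1=0$. The main point is to show that
\begin{equation}\label{claim}
v_n(Z_n)\subset L
\end{equation}
for every power $n>1$ of $p$. This is trivial if $n\notin S$. So we fix $n\in S$ with $n>1$ and assume, by descending induction, that~\eqref{claim} holds for all larger powers of $p$. We define the $\W_{S/n}$-modules
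$$C=\{h\in Z_n\mid v_n(xh)\in L\text{ for all }x\in\W_{S/n}\},\qquad M=Z_n/C,$$
and we will show in three steps that $M=0$. By Lemma~\ref{identities}~(v) and~\eqref{claim} for $np$, the ideal $V_p\W_{S/np}$ annihilates $M$. Hence, $M$ is an $A$-module, on which $[a]$ acts as $a$. Moreover, if $m$ divides $n$, then the same lemma gives
$$v_n\big(x[a]^{cn}\cdot(F_{n/m}\otimes\id)u_m(a)\big)=[a]^c\rho_m(V_{n/m}(x),a).$$
So the hypothesis on $L$ shows that the class in $M$ of the element
\begin{equation}\label{torsion}
(F_{n/m}\otimes\id)u_m(a)=1\otimes d[a]-[a]^{n-n/m}\otimes dV_m([a])-(m-1)[a]^n\otimes\eps
\end{equation}
is annihilated by a power of $a$.

\emph{Step 1. The map $\delta_n\colon\W_{S/n}\to H_n/C$ is a derivation.}
We know that $v_n(x\ell_n(y,z))\in L$ if $x\in V_p\W_{S/np}$. By the symmetry in Lemma~\ref{identities}~(i), the same is true if $y$ or $z$ belongs to this ideal. Therefore, $\ell_n$ induces a biadditive map $\bar\ell\colon A\times A\to M$. By Lemma~\ref{identities}~(ii) and the case $m=n$ of~\eqref{torsion}, the element $\bar\ell(a,b)$ is annihilated by a power of $ab$. Applying Lemma~\ref{shift} to $\bar\ell(-,b)\colon A\to M[1/b]$, we see that it is annihilated by a power of $b$, and applying the lemma again to $\bar\ell(a,-)$, we find that $\bar\ell=0$. Thus, there is a $\W_{S/n}$-linear map
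$$\sigma\colon\Omega^1_{\W_{S/n}}\to H_n/C,\qquad\sigma(dy)=\delta_n(y),$$
and it satisfies $\phi_n\sigma=\eta_{S/n}$.

\emph{Step 2. The map $\sigma$ annihilates $N_{S/n}^1$.}
By the induction on $S$, the module $N_{S/n}^1$ is generated by the elements $\rho_m(x,a)$ with $m\in S/n$ and $m>1$. Such an element is of the form $\sum V_m(x_\alpha)\omega_\alpha$ with $\sum x_\alpha F_m\eta_{S/n}(\omega_\alpha)=0$. If $h_\alpha\in H_n$ represents $\sigma(\omega_\alpha)$, then $h=\sum V_m(x_\alpha)h_\alpha$ represents $\sigma(\rho_m(x,a))$ and belongs to $Z_n$. By Lemma~\ref{identities}~(v), the element $h'=\sum x_\alpha(F_m\otimes\id)(h_\alpha)$ belongs to $Z_{nm}$, and for every $y\in\W_{S/n}$,
$$v_n(yh)=v_{nm}(F_m(y)h')\in v_{nm}(Z_{nm})\subset L.$$
So $h\in C$. It follows that $\sigma$ induces a linear section, again denoted by $\sigma$, of the map $\phi_n\colon H_n/C\to\W_{S/n}\Omega_A^1$.

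\emph{Step 3. The module $M$ is zero.}
The map $\pi=\id-\sigma\phi_n$ is a linear projection of $H_n/C$ onto $M$, and $\pi\delta_n=0$. Since the elements $1\otimes dy$ generate $H_n$, it suffices to prove that the additive map
$$D\colon\W_S\to M,\qquad D(y)=\pi(1\otimes dy),$$
vanishes. First, $D([a])=\pi(u_n(a))$ is annihilated by a power of $a$. Taking $a=-1$, we find that $\pi(1\otimes\eps)=0$, and hence, that $DV_n=\pi\delta_n=0$. Next, applying $\pi$ to~\eqref{torsion}, we see that $DV_m([a])$ is annihilated by a power of $a$, for every divisor $m$ of $n$. Now let $m$ be a proper divisor of $n$ and suppose that $DV_{mp}=0$. Then $DV_m$ factors through $\W_{S/m}/V_p\W_{S/mp}=A$, and Lemma~\ref{shift} shows that $DV_m=0$. Descending to $m=1$, we conclude that $D=0$. This proves~\eqref{claim}.

It remains to show that $L$ contains the elements~(a) of Theorem~\ref{recursion}. If $l\neq p$ is a prime, then $\kappa_l(y)=(l-1)\eps y$. This is zero, since either $l$ is odd, or else $2\notin S$ and $[-1]=-1$. To treat $\kappa_p(y)$, we calculate modulo $L$ and use~\eqref{claim} with $n=p$. Since $\delta_p(1)\in Z_p$, we have $\beta_p(x,1)\equiv0$. Hence, $\beta_p(1,x)\equiv pdV_p(x)$ by Lemma~\ref{identities}~(i), and in particular, $pdV_p(1)\equiv0$. The element $1\otimes dy-y^{p-1}\delta_p(y)-\delta_p(\Delta_p(y))$ also belongs to $Z_p$, so
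$$V_p(1)dy\equiv\beta_p(y^{p-1},y)+pdV_p(\Delta_p(y)).$$
Comparing this with the derivative of $V_p(1)y=V_p(y^p)+pV_p(\Delta_p(y))$, we get
$$\beta_p(y^{p-1},y)-dV_p(y^p)\equiv-y\,dV_p(1).$$
If $p$ is odd, then $\kappa_p(y)\equiv-p^{p-2}y\,dV_p(1)\equiv0$. If $p=2$, then $\eps V_2(y^2)=\eps V_2(1)y$, and therefore,
$$\kappa_2(y)\equiv-y\,dV_2(1)+\eps V_2(y^2)-\eps y=y\,(-d[-1]+\eps[-1])=0.$$
This completes the proof.
\end{proof}

We pass to a general finite truncation set $S$. Given a prime $p$ and an element $k\in S$ not divisible by $p$, we set $S_k=(S/k)\cap P$ and let $g_k\colon\W_S\to\W_{S_k}$ be the composition of $F_k$ and the restriction map. Since $S$ is finite, $\W_S(A)$ has a natural finite filtration with quotients $A$, from which we see that $\W_S(A)\otimes\Z_{(p)}=\W_S(A\otimes\Z_{(p)})$. By~\cite[Proposition~1.10]{H}, the maps $g_k$ therefore identify the ring $\W_S\otimes\Z_{(p)}$ with $\prod_k\W_{S_k}\otimes\Z_{(p)}$. Hence, they induce an isomorphism
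\begin{equation}\label{decomposition}
\Omega^1_{\W_S}\otimes\Z_{(p)}\xrightarrow{\ \sim\ }\prod_k\Omega^1_{\W_{S_k}}\otimes\Z_{(p)}.
\end{equation}

\begin{prop}\label{one}
For every finite truncation set $S$, the module $N_S^1$ is generated by the elements $\rho_n(x,a)$ with $n\in S$ a prime power. Moreover, the isomorphism~\eqref{decomposition} maps $N_S^1\otimes\Z_{(p)}$ onto $\prod_kN_{S_k}^1\otimes\Z_{(p)}$.
\end{prop}

\begin{proof}
Let $L\subset N_S^1$ be the submodule generated by these elements, and fix a prime $p$. The map of one-forms induced by $g_k$ is the composition of $kF_k$ and the restriction map, so it takes $N_S^1$ to $N_{S_k}^1$. Being a submodule, $L\otimes\Z_{(p)}$ is the product of its images in the factors of~\eqref{decomposition}. Let $L_k\subset\Omega^1_{\W_{S_k}}$ be the preimage of the $k$th of these images. Both statements will follow if we show that $N_{S_k}^1\subset L_k$ for all $p$ and $k$.

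Let $n\in S_k$. We have $g_kV_n=V_ng_k$, $g_k([a])=[a^k]$, and $g_k(\eps)=k\eps$, and $k$ is odd if $n$ is even. Hence, $g_k(\rho_n(x,a))=\rho_n(g_k(x),a^k)$. Since $g_k\colon\W_{S/n}\to\W_{S_k/n}$ becomes surjective after tensoring with $\Z_{(p)}$, we conclude that $\rho_n(x,a^k)\in L_k$ for all $x\in\W_{S_k/n}$ and $a\in A$. We choose a positive multiple $j$ of $k$ that is congruent to $1$ modulo $n$. By Lemma~\ref{identities}~(iv),
$$[a]^{j-1}\rho_n(x,a)=\rho_n(x,a^j)\in L_k,$$
and Proposition~\ref{ptypical} now shows that $N_{S_k}^1\subset L_k$.
\end{proof}

\section{Relations in higher degrees}\label{higher}

We now show that all relations are consequences of those in degree one.

\begin{proof}[Proof of Theorem~\ref{presentation}]
Let $E_S^{\cdot}$ be the quotient of $\hO_S^{\cdot}$ by the ideal generated by $N_S^1$ and $dN_S^1$. By Proposition~\ref{one}, this is the ideal in the statement, so we must show that the surjection $E_S^{\cdot}\to\W_S\Omega_A^{\cdot}$ is injective. It is so in degrees $0$ and $1$. By induction on the cardinality of $S$, we may assume that $E_{S/n}^{\cdot}=\W_{S/n}\Omega_A^{\cdot}$ for all $n\geqslant2$. The derivation $d$ descends to $E_S^{\cdot}$, since $dd=\eps d$. Therefore, it suffices to show that the elements $\omega$ in Theorem~\ref{recursion}~(b) vanish in $E_S^{\cdot}$.

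We fix $n\geqslant2$ and consider the anticommutative graded ring $G^{\cdot}=\W_{S/n}\otimes_{\W_S}E_S^{\cdot}$ together with the maps
$$E_S^{\cdot}\xleftarrow{\ v\ }G^{\cdot}\xrightarrow{\ \phi\ }\W_{S/n}\Omega_A^{\cdot}$$
that take $x\otimes\omega$ to $V_n(x)\omega$ and to $xF_n\eta_S(\omega)$, respectively. We must prove that $v$ annihilates the kernel of the ring homomorphism $\phi$. In degree one, we have $v=V_n\phi$, since $E_S^1=\W_S\Omega_A^1$. The kernel of $\phi$ in degree one is a $\W_{S/n}$-module and $v$ is right $E_S^{\cdot}$-linear, so $v$ annihilates the ideal generated by this kernel. Let $\bar G^{\cdot}$ be the quotient of $G^{\cdot}$ by that ideal. It remains to show that $\phi\colon\bar G^{\cdot}\to\W_{S/n}\Omega_A^{\cdot}$ is injective.

This map is bijective in degrees $0$ and $1$, since $\phi_n\delta_n=d$. We use it to identify $\bar G^1$ with $\W_{S/n}\Omega_A^1$, and we write $*$ for the product of two such elements in $\bar G^{\cdot}$. The identification extends to a ring homomorphism $\sigma$ from the tensor algebra of $\Omega^1_{\W_{S/n}}$ to $\bar G^{\cdot}$ which annihilates $N_{S/n}^1$. We claim that $\sigma$ factors through $E_{S/n}^{\cdot}=\W_{S/n}\Omega_A^{\cdot}$. Granting this, $\sigma\phi$ is a ring endomorphism of $\bar G^{\cdot}$ that is the identity in degrees $0$ and $1$. It is then the identity, and the theorem follows.

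To prove the claim, we use the ring homomorphism $\iota\colon E_S^{\cdot}\to\bar G^{\cdot}$ given by $\iota(\omega)=1\otimes\omega$. In degrees $0$ and $1$, it is equal to $F_n$, so with $\nu=n-1$, we have
$$\iota(V_n(y))=ny,\qquad\iota(dV_n(y))=dy+\nu y\eps,\qquad\iota(\eps)=\eps.$$
First, let $y\in\W(A)$. Applying $\iota$ to the relation~\eqref{square} for $V_n(y)$, and using that $F_nF_2=F_2F_n$, we obtain
$$(dy+\nu y\eps)*(dy+\nu y\eps)=\eps*F_2(dy+\nu y\eps).$$
The left-hand side is $dy*dy+\nu^2y^2\,\eps*\eps$, and the right-hand side is $\eps*F_2dy+\nu F_2(y)\,\eps*\eps$. As $\nu^2y^2$ and $\nu F_2(y)$ are congruent modulo $2$, we get $dy*dy=\eps*F_2dy$. Thus, $\sigma$ factors through $\hO_{S/n}^{\cdot}$.

Second, for $y,z\in\W_{S/n}$, we have
$$d\beta_n(y,z)=dV_n(y)dV_n(z)+V_n(y)\,\eps\,dV_n(z)+\nu\eps\,dV_n(yz),$$
and hence,
$$\begin{aligned}
\iota(d\beta_n(y,z))&=(dy+\nu y\eps)*(dz+\nu z\eps)+ny\,\eps*(dz+\nu z\eps)\\
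&\qquad+\nu\eps*(y\,dz+z\,dy+\nu yz\eps)\\
&=dy*dz+n\,\eps*(y\,dz).
\end{aligned}$$
Here we use that $2\eps=0$ and that $n\nu$ is even. Now let $\omega=\sum y_idz_i\in N_{S/n}^1$. In $E_S^1$, we have $\sum\beta_n(y_i,z_i)=V_n\eta_{S/n}(\omega)=0$. Since also $\sigma(\omega)=0$, the formula above shows that $\sum dy_i*dz_i=0$. Therefore,
$$\sigma(d\omega)=\sum dy_i*dz_i+\eps*\sigma(\omega)=0,$$
which proves the claim.
\end{proof}

\begin{remark}
If $S$ is infinite, then $\W_S\Omega_A^{\cdot}$ is the limit of the $\W_T\Omega_A^{\cdot}$ with $T\subset S$ finite, and each generator of $N_T^{\cdot}$ lifts to $S$. So the kernel of $\eta_S$ is the closure of the ideal described in Theorem~\ref{presentation} for the topology defined by the restriction maps. The image of $\eta_S$ is dense, but it need not be everything. For instance, if $A=\Q(s_1,t_1,s_2,t_2,\dots)$, then the ghost maps identify $\W\Omega_A^1$ with $\prod_{k\geqslant1}\Omega_A^1$. For every sequence $(\omega_k)$ in the image of $\eta_{\N}$, there exists $c$ such that $(d\omega_k)^c=0$ for all $k$, and this fails for $\omega_k=\sum_{i\leqslant k}s_idt_i$.
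\end{remark}

\section{The exponent and the generators of the kernel}\label{exponent}

We prove Theorem~\ref{optimal}. The upper bound rests on the following calculation.

\begin{lemma}\label{upper}
If $n\in S$ is a power of $p$ and $a\in A$, then the element $pn\cdot u_n(a)$ of $H_n$ is annihilated by a power of $[a]$.
\end{lemma}

\begin{proof}
We invert $[a]$ in the $\W_{S/n}$-module $H_n$, and for $m\mid n$ and $i\geqslant0$, we put
$$f(m,i)=[a]^{-in/m}\otimes dV_m([a]^i).$$
If $m'\mid m$, then $V_{m'}([a]^j)V_m([a]^i)=m'V_m([a]^{i+jm/m'})$, so the Leibniz rule gives
$$m'f(m,i+jm/m')=m'f(m,i)+mf(m',j).$$
The case $m'=m$ shows that $mf(m,i)=imf(m,1)$. For $m>1$, we next take $m'=m/p$, $i=0$, and $j=1$ and multiply by $p$ to obtain $pmf(m,1)=pmf(m/p,1)$. Hence, $pn$ annihilates $f(1,1)-f(n,1)$. This element differs from $[a]^{-n}u_n(a)$ by $(n-1)\otimes\eps$, which is annihilated by $n$.
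\end{proof}

To detect the elements $d\rho_n(x,a)$, we use the ring $A=k[t]/(t^2)$, where $k$ is a perfect field of characteristic $p$. Let $S$ be a finite non-empty $p$-typical truncation set. By~\cite[Lemma~2.2 and Addendum~2.3]{H}, every $y\in\W_S(A)$ can be written uniquely as
$$y=y_0+\sum_{j\in S}V_j([c_jt])\qquad(y_0\in\W_S(k),\ c_j\in k).$$
The coefficients $c_j$ are additive in $y$, the elements with $y_0=0$ form an ideal of square zero, and for $b,c\in k$,
$$y\cdot V_j([ct])=V_j([\chi(y)^jct]),\qquad[b+ct]=[b]+\sum_{j\in S}V_j([b^{j-1}ct]),$$
where $\chi(y)\in k$ is the first component of $y_0$. Hence, $\partial_j(y)=c_j^{1/j}$ defines a derivation along the ring homomorphism $\chi$. Since $\eps=0$, we obtain a map of graded rings $\tau$ from $\hO^{\cdot}_{\W_S(A)}$ to the exterior $k$-algebra on generators $e_j$, $j\in S$, by setting $\tau(y)=\chi(y)$ and $\tau(dy)=\sum_j\partial_j(y)e_j$.

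\begin{lemma}\label{dualnumbers}
Let $m\in S$ with $m>1$, let $x\in\W_{S/m}(A)$, and let $a=b+ct$. Then $\tau(\rho_m(x,a))=0$ and
$$\tau(d\rho_m(x,a))=\Big(\sum_{j\geqslant m}\partial_j(V_m(x))e_j\Big)\wedge\Big(\sum_{i<m}(b^{i-1}c)^{1/i}e_i\Big).$$
\end{lemma}

\begin{proof}
The first statement holds since $\chi V_m=0$. Next, $\partial_jV_m=0$ for $j<m$, and $\partial_{mj}(V_m(x))=\partial_j(x)^{1/m}$. So $\tau dV_m$ is a derivation along $\chi^{1/m}$. As the square of $\tau dV_m([a])$ is zero, it follows that
$$\tau(d\rho_m(x,a))=\tau dV_m(x)\wedge\big(\tau d[a]-b^{(m-1)/m}\,\tau dV_m([a])\big).$$
The coefficient of $e_j$ in $\tau d[a]$ is $(b^{j-1}c)^{1/j}$. For $j\geqslant m$, it cancels against the coefficient $b^{(m-1)/m}(b^{j/m-1}c)^{1/j}$ of $e_j$ in the second term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{optimal}]
To prove~(i), it suffices by Theorem~\ref{presentation} to show that $e(S)$ annihilates $N_S^1$. Since $e(S_k)$ divides $e(S)$, Proposition~\ref{one} reduces us to the case where $S$ is $p$-typical. In this case, Lemma~\ref{upper} shows that Proposition~\ref{ptypical} applies to the submodule $L$ of all one-forms annihilated by $e(S)$.

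To prove~(ii), let $n\in S$ be a power of $p$ with $n>1$, and let $T=\{1,p,\dots,n\}$. We will show that $n\rho_n([s],t)$ is non-zero in $\Omega^1_{\W_T(\Z[s,t])}$. By~(i), the element $\rho_n([s],t)$ then has order $pn$ for the truncation set $T$, so its order for the truncation set $S$ is divisible by $pn$, which proves~(ii).

The elements $V_m([s^ht^i])$ with $m\in T$ and $h,i\geqslant0$ form a basis of the abelian group $\W_T(\Z[s,t])$, as one sees from the Verschiebung filtration. For $m'\mid m$, they multiply by the rule
\begin{equation}\label{product}
V_{m'}([s^{h'}t^{i'}])\cdot V_m([s^ht^i])=m'V_m([s^{h+h'm/m'}t^{i+i'm/m'}]).
\end{equation}
We define additive maps $\chi$, $\gamma$, and $\partial$ from this ring to $\Z/pn\Z$ by
$$\chi(V_m([t^i]))=m,\qquad\gamma(V_n([st^i]))=1,\qquad\partial(V_n([t^i]))=\langle i\rangle,$$
where $\langle i\rangle\in\{0,\dots,p-1\}$ is the remainder of $i$ modulo $p$, and by letting each map vanish on all other basis elements. By~\eqref{product}, $\chi$ is a ring homomorphism. The map $\gamma$ is a derivation along $\chi$, because $h+h'n/m'=1$ holds exactly if $(h,h')=(1,0)$ or if $(h,h')=(0,1)$ and $m'=n$. For $\partial$, the Leibniz rule needs to be checked only when $h=h'=0$ and $m=n$. If $m'<n$, then it holds since $\langle i+i'n/m'\rangle=\langle i\rangle$, and if $m'=n$, then it holds since $n\langle i+i'\rangle\equiv n\langle i\rangle+n\langle i'\rangle$ modulo $pn$.

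Composing the usual exterior derivative with $\gamma\wedge\partial$, we obtain an additive map
$$\psi\colon\Omega^1_{\W_T(\Z[s,t])}\to\Z/pn\Z,\qquad\psi(y\,dz)=\gamma(y)\partial(z)-\partial(y)\gamma(z).$$
It takes $V_n([s])d[t]$ to $0$ and $V_n([st^{n-1}])dV_n([t])$ to $1$. As $n(n-1)\eps=0$, we find that $\psi(n\rho_n([s],t))=-n$, which is non-zero.

To prove~(iii), we again restrict to $T=\{1,p,\dots,n\}$, map $\Z[t]$ to $\Fp[t]/(t^2)$, and apply $\tau$. The generators $\rho_m(x,a)$ all map to zero, and so do the generators $d\rho_m(x,a)$ with $m\notin T$. By Lemma~\ref{dualnumbers}, the coefficient of $e_n\wedge e_{n/p}$ in the image of $d\rho_m(x,a)$ is zero for $m\in T$ with $m<n$. Hence, this coefficient vanishes for every element of degree two in the ideal generated by the remaining generators. But for $d\rho_n([t],1+t)$, it is equal to $1$.
\end{proof}

\section{Base change}\label{basechangesection}

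By Theorem~\ref{presentation}, base change is a question about the elements $u_n(b)$, and we answer it by means of Lemma~\ref{identities}~(iii).

\begin{proof}[Proof of Theorem~\ref{basechange}]
The map in the statement is an isomorphism if and only if the image of $N_S^{\cdot}(A)$ generates the ideal $N_S^{\cdot}(B)$. Let $L\subset\Omega^1_{\W_S(B)}$ be the submodule generated by the image of $N_S^1(A)$. For the first statement, it suffices by Theorem~\ref{presentation} to show that $L=N_S^1(B)$, and by Proposition~\ref{one}, we may assume that $S$ is $p$-typical with $p\in S$.

Let $m$ be a power of $p$. By iterating the hypothesis, we may write any $b\in B$ as $\sum f(a_i)b_i^{pm}+pc$, and then
$$V_m([b])\equiv\sum V_m([f(a_i)])\,[b_i]^p+pV_m([c])$$
modulo the image of $V_{mp}$. Hence, for every finite $p$-typical truncation set $T$, the $\W_T(A)$-module $\W_T(B)$ is generated by the elements $[b]^p=F_p([b])$ and $pz=F_pV_p(z)$. We draw two conclusions. The module $\Omega^1_{\W_S(B)/\W_S(A)}$ is $p$-divisible; and, for every $n\in S$, the $\W_{S/n}(A)$-module $\W_{S/n}(B)$ is generated by $F_n\W_S(B)$.

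We fix $n\in S$, indicate the ring in the notation for $H_n$ and $Z_n$, and let
$$C=\{h\in H_n(B)\mid v_n(xh)\in L\text{ for all }x\in\W_{S/n}(B)\}.$$
Since $v_n(F_n(w)h)=wv_n(h)$, the second conclusion shows that the submodule $C$ contains the image of $Z_n(A)$. Together with Lemma~\ref{identities}~(iii), it also shows that $C$ contains $\ell_n(y,z)$ for all $y,z\in\W_{S/n}(B)$. Therefore, there is a linear map $\sigma\colon\Omega^1_{\W_{S/n}(B)}\to H_n(B)/C$ with $\sigma d=\delta_n$, and
$$D\colon\W_S(B)\to H_n(B)/C,\qquad D(w)=1\otimes dw-\sigma(F_ndw),$$
is a derivation along $F_n$. If $w$ comes from $\W_S(A)$, then $D(w)$ is represented by the image of an element of $Z_n(A)$, and hence, is zero. Moreover, by Lemma~\ref{identities}~(iii),
$$nD(w)=n\otimes dw-\delta_n(F_n(w))=-F_n(w)\delta_n(1)=0$$
for all $w$, since $\delta_n(1)\in Z_n(A)$. Thus, $D$ defines a map from the $p$-divisible module $\Omega^1_{\W_S(B)/\W_S(A)}$ whose image is annihilated by $n$, so $D=0$. In particular, the class $D([b])$ of $u_n(b)$ vanishes, which means that $\rho_n(x,b)\in L$ for all $x$ and $b$. By Proposition~\ref{one}, we have $L=N_S^1(B)$.

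Conversely, suppose that $f$ is of finite type and that, for some prime $p\in S$, the subalgebra $B'$ of $\bar B=B/pB$ spanned by the $p$th powers is proper. The map $B'\to\bar B$ is finite and not surjective, so it is not an epimorphism of rings. Hence, the kernel $I$ of $\bar B\otimes_{B'}\bar B\to\bar B$ is non-zero. As $I$ is finitely generated and nilpotent, $\Omega^1_{\bar B/A}=I/I^2$ is finitely generated and non-zero. It follows that there are an algebraically closed field $k$ of characteristic $p$ and a ring homomorphism $g\colon B\to k[t]/(t^2)$ such that $gf(A)\subset k$ and $g(b)=b_0+ct$ with $c\neq0$, for some $b\in B$. We restrict to $\{1,p\}$ and apply $g$ and $\tau$. The resulting ring homomorphism annihilates the image of $\hO^q_{\W_S(A)}$ for all $q\geqslant1$, and hence, the ideal generated by $N_S^{\cdot}(A)$. But by Lemma~\ref{dualnumbers}, it takes $d\rho_p([b],b)\in N_S^2(B)$ to $c^{1/p}c\cdot e_p\wedge e_1\neq0$.
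\end{proof}

\begin{remark}\label{etale}
Let $S'=S\cup2S$. The ring $\hO_S^{\cdot}$ is the quotient of the free anticommutative algebra on $\Omega^1_{\W_S}$ by the elements $Q(\omega)=\omega^2-\eps F_2(\omega)$ with $\omega\in\Omega^1_{\W_{S'}}$, because $Q$ is additive and $Q(y\omega)=y^2Q(\omega)$. In particular, the functor $\hO^{\cdot}_{\W_S(-)}$ preserves filtered colimits. If $f$ is \'{e}tale, then so are $\W_S(f)$ and $\W_{S'}(f)$, by the theorem of van~der~Kallen and Borger~\cite[Theorem~1.25]{H}, and this description gives $\hO^{\cdot}_{\W_S(B)}=\W_S(B)\otimes_{\W_S(A)}\hO^{\cdot}_{\W_S(A)}$. Since the relative Frobenius of an \'{e}tale map is an isomorphism, Theorem~\ref{basechange} applies and shows that $\W_S\Omega_B^{\cdot}=\W_S(B)\otimes_{\W_S(A)}\W_S\Omega_A^{\cdot}$.
\end{remark}

\section{Faithfully flat extensions}\label{flatsection}

It remains to prove Theorem~\ref{flat}. We will use that if $\zeta$ is a root of the $m$th cyclotomic polynomial, then
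\begin{equation}\label{roots}
V_m(1)=1+[\zeta]+\dots+[\zeta]^{m-1}.
\end{equation}
Indeed, the two sides have the same ghost components over the torsion free ring of $m$th cyclotomic integers.

\begin{proof}[Proof of Theorem~\ref{flat}~{\rm(i)--(ii)}]
To prove~(i), it suffices by Theorem~\ref{presentation} and Proposition~\ref{one} to show that $N_S^1=0$ when $S$ is $p$-typical and $A$ is Witt-perfect at $p$. Let $n\in S$ with $n>1$. By induction, we may assume that $N_{S/n}^1=0$, and we will show that $Z_n=0$. Since $F_n\colon\W_S\to\W_{S/n}$ is surjective, Lemma~\ref{identities}~(iii) gives $\ell_n(y,z)=yz\,\ell_n(1,1)=-yz\,\delta_n(1)$. It follows that $y\mapsto\delta_n(y)-y\delta_n(1)$ is a derivation, and we let $\sigma\colon\Omega^1_{\W_{S/n}}\to H_n$ be the corresponding linear map. By the same lemma,
$$n\,\sigma(F_ndw)=\delta_n(F_n(w))-F_n(w)\delta_n(1)=n\otimes dw.$$
Now $\Omega^1_{\W_S}$ is $p$-divisible, because $dF_p=pF_pd$ and every element of $\W_S$ is in the image of $F_p$. Hence, $\sigma(F_n\omega)=1\otimes\omega$ for all $\omega\in\Omega^1_{\W_S}$. This shows that the map $H_n\to\Omega^1_{\W_{S/n}}$ that takes $x\otimes\omega$ to $xF_n\omega$ is injective. As $N_{S/n}^1=0$, so is $\phi_n$. Thus, $Z_n=0$ and all $\rho_n(x,a)$ vanish.

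To prove~(ii), we choose a ring $A'$ in which every monic polynomial of positive degree has a root and which is a filtered colimit of finite free $A$-algebras of positive rank. Such a ring is obtained by freely adjoining a root of each such polynomial and repeating this countably many times. By~\eqref{roots} and the formula $V_m([b^m])=[b]V_m(1)$, every Witt vector of finite length in $A'$ is a sum of Teichm\"{u}ller representatives. Since $[b^p]=F_p([b])$, it follows that $A'$ is Witt-perfect at every prime. So $N_S^{\cdot}(A')=0$ by~(i), and~(ii) follows because $\hO^{\cdot}_{\W_S(-)}$ preserves filtered colimits.
\end{proof}

For odd $p$, the next lemma is contained in a theorem of Davis-Patchkoria~\cite[Theorem~B]{DP}, which extends earlier work of Hesselholt and Madsen. Theorem~\ref{flat}~(i) leads to a short proof for all $p$.

\begin{lemma}\label{perfectoid}
Let $O$ be the valuation ring of a complete algebraically closed non-archimedean extension $K$ of $\Q_p$. Let $n=p^r>1$, let $S=\{1,p,\dots,n\}$, and let $a\in O$. If $dV_n(a)\in\W_S\Omega_O^1$ belongs to $V_n(\Omega_O^1)$, then $a\in nO$.
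\end{lemma}

\begin{proof}
We use the following facts about Fontaine's ring $R=A_{\mathrm{inf}}(O)$ from~\cite[Section~3]{BMS}, in particular Lemmas~3.9 and~3.12 and Example~3.16. There are surjective ring homomorphisms $\theta_j\colon R\to W_j(O)$, compatible with restriction, and the kernel of $\theta_j$ is generated by a non-zero-divisor $\xi_j$ whose image in every $W_m(O)$ is $\sum_{0\leqslant i<p^j}[\zeta]^i$, with $\zeta$ a primitive $p^j$th root of unity. We write $\theta=\theta_{r+1}\colon R\to\W_S(O)$, $\xi=\xi_r$, and $\xi_{r+1}=h\xi$. By~\eqref{roots}, $\theta(\xi)=V_n(1)$. Hence, $F_n\theta(\xi)=n$, and $F_n\theta(h)=0$, since $V_nF_n\theta(h)=\theta(h\xi)=0$.

By Theorem~\ref{flat}~(i), we have $\W_S\Omega_O^1=\Omega^1_{\W_S(O)}$. The formula $V_n(x\,dy)=\beta_n(x,y)$ shows that $V_n(\Omega_O^1)$ maps to zero in
$$\Omega^1_{\W_S(O)}/V_n(O)\,\Omega^1_{\W_S(O)}=\Omega_R^1/(\xi\,\Omega_R^1+Rh\,d\xi).$$
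We choose $b\in R$ with $F_n\theta(b)=a$, so that $V_n(a)=\theta(b\xi)$. The hypothesis then shows that $(b-ch)d\xi\in\xi\,\Omega_R^1$, for some $c\in R$. Now, the conormal map $\xi R/\xi^2R\to\Omega_R^1/\xi\,\Omega_R^1$ is injective. Indeed, its domain is isomorphic to $W_r(O)$, which is torsion free, and it becomes split injective after tensoring with $\Q$, since $W_r(O)\otimes\Q=K^r$ is formally smooth over $\Q$. We conclude that $b-ch\in\xi R$, and applying $F_n\theta$, we find that $a\in nO$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{flat}~{\rm(iii)}]
One implication follows from~(ii). For the other, it suffices to show that $\W_S\Omega_A^1\to\W_S\Omega_B^1$ is injective, for every faithfully flat $A$-algebra $B$. By Proposition~\ref{one}, we may assume that $S=\{1,p,\dots,n\}$, and we argue by induction on $n$. If $n=1$, then we let $K'$ be the residue field of a prime of $B$ that lies over the zero ideal of $A$. The map $\Omega_A^1\to\Omega_{K'}^1$ is injective, since $\Omega_A^1$ is torsion free and field extensions in characteristic zero are separable, and it factors through $\Omega_B^1$.

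Let $n>1$, and let $\omega\in\W_S\Omega_A^1$ map to zero in $\W_S\Omega_B^1$. By induction, its restriction to $S/p$ is zero. By Theorem~\ref{presentation}, the restriction map $N_S^1\to N_{S/p}^1$ is surjective. Hence, $\omega$ is the image of an element in the kernel of $\Omega^1_{\W_S}\to\Omega^1_{\W_{S/p}}$. This kernel is $V_n(A)\,\Omega^1_{\W_S}+dV_n(A)$, so we may write
$$\omega=V_n(\alpha)+dV_n(a)\qquad(\alpha\in\Omega_A^1,\ a\in A).$$

We claim that $a\in nA$. Since $A$ is normal, it suffices to show that $a\in nA_{\mathfrak p}$ for every prime $\mathfrak p$ of height one that contains $p$. By faithful flatness, there are primes $\mathfrak q_0\subset\mathfrak q$ of $B$ lying over $0\subset\mathfrak p$. Let $U$ be a valuation ring that dominates $(B/\mathfrak q_0)_{\mathfrak q}$. The localization of $U/\bigcap_ip^iU$ at the radical of $(p)$ is a valuation ring of rank one and of mixed characteristic, and we let $O$ be the valuation ring of a completed algebraic closure of its fraction field. We have obtained a ring homomorphism $B_{\mathfrak q}\to O$. The element $\omega$ vanishes over $O$, so $a\in nO$ by Lemma~\ref{perfectoid}. Since $p$ is a non-zero non-unit in $O$, so is the image of a uniformizer of the discrete valuation ring $A_{\mathfrak p}$. It follows that $a\in nA_{\mathfrak p}$, as claimed.

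Writing $a=nb$, we have $\omega=V_n(\alpha+db)$. The element $F_n(\omega)=n(\alpha+db)$ maps to zero in $\Omega_B^1$, so it is zero by the case $n=1$. Since $\Omega_A^1$ is torsion free, we conclude that $\alpha+db=0$, and hence, that $\omega=0$.
\end{proof}

\end{document}
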